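# Finite-energy, space-filling excitations in the four-dimensional XY spin glass with weak long-range couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove results on the low-energy excitations of the Gaussian XY spin glass in dimension $d\ge3$, including $d=4$, when arbitrarily weak couplings between distant spins are added to the nearest-neighbor ones. With an infinite-range addition, excitations that change a finite fraction of the links cost only a finite energy. At fixed low temperature $T$, the tail of the overlap distribution then has weight of order $T$, and the variance of the link overlap stays positive in the thermodynamic limit. For additions with summable, slowly decaying variances, finite-energy excitations fill space up to a logarithmic factor. In each case the excitations change vortex numbers. The strictly nearest-neighbor model is not covered.

## I. Introduction

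Descriptions of the spin-glass phase differ in the energy $L^{\theta'}$ and the surface $L^{d_s}$ that they assign to an excitation of size $L$. The droplet picture [1] has $\theta'>0$ and $d_s<d$. Replica symmetry breaking (RSB) [2] has $\theta'=0$ and $d_s=d$. The intermediate KMPY scenario [3] has $\theta'=0$ and $d_s<d$. The variance of the link overlap is expected to decay with exponent $\mu_l=\theta'+2(d-d_s)$ [4], so only RSB allows it to stay positive.

Katzgraber and Young [5] simulated the four-dimensional XY spin glass for $L\le5$. Their data suggested $\theta'\approx0$. They could not determine whether the link-overlap variance vanishes, and they asked whether the excitations involve vortices or gradual rotations.

The closest later results concern Ising spins. Chatterjee [6] proved that the nearest-neighbor model has large excitations whose energy is small compared with their surface, though he did not show it to be bounded. Building on Ref. [7], Franz, Parisi and Ricci-Tersenghi [8] proved RSB in one dimension for coupling variances $r^{-\rho}$, $1<\rho<2$. Their proof uses the exact two-level structure of a pair of Ising spins. It also uses a concavity property derived from a gauge transformation that exchanges two replicas. Neither is available for XY spins with real couplings, and we know of no corresponding theorem for them.

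Here we treat XY spins with full $O(2)$ symmetry and weak added couplings. Our main result is that finite-energy excitations change a fraction of the links of order at least $s/\ln(e/s)$, where $s$ is $L^d$ times the smallest coupling variance. For fixed $s>0$, however small, this rules out both the droplet and KMPY pictures.

We take the strategy from Ref. [8]: count local disagreements ("marks"), tune two couplings so that three states coexist, and compare with an integration by parts. It is a form of the Efros–Shklovskii stability argument [9]. Two ingredients are new:

- an exact identity for continuous spins, built on the projector onto the span of two replicas;
- a nearest-neighbor two-level system whose two states span independent planes.

Two-level systems in planar spin glasses go back to Villain [10].

Section II defines the model. Section III derives equilibrium relations, and Sec. IV constructs the two-level systems. The theorems are stated and proved in Sec. V, and Sec. VI describes what remains open.

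## II. Model and Observables

Unit spins $\mathbf S_x\in\mathbb R^2$ occupy a periodic hypercubic lattice of $N=L^d$ sites, with $d\ge3$ and $L\ge18$. The Hamiltonian is

$$
\mathcal H=-\sum_{x<y}\big(J^{\rm nn}_{xy}+J^{\rm t}_{xy}\big)X_{xy},\qquad X_{xy}=\mathbf S_x\cdot\mathbf S_y. \tag{1}
$$

All couplings are independent centered Gaussians. The $J^{\rm nn}$ have variance one on the $N_b=dN$ nearest-neighbor bonds and vanish elsewhere. The added couplings $J^{\rm t}_{xy}$ have variance $w(x-y)$, where $w$ is even and $\sum_{x\ne0}w(x)\le1/2$. The model of Ref. [5] is $w=0$.

We assume $v=\min_{x\neq0}w(x)>0$ and set

$$
s=Nv\le1,\qquad \delta=\frac{s}{\ln(e/s)}. \tag{2}
$$

Three examples follow, with $\varepsilon>0$ arbitrarily small and $\lvert x\rvert$ the distance on the torus.

| Case | $w(x)$ | order of $s$ |
|---|---|---|
| A | $\varepsilon^2/N$ | $\varepsilon^2$ |
| B | $\varepsilon^2\lvert x\rvert^{-\alpha}$, $d<\alpha<2d$ | $\varepsilon^2L^{d-\alpha}$ |
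| C | $\varepsilon^2\lvert x\rvert^{-d}\ln^{-2}(e\lvert x\rvert)$ | $\varepsilon^2/\ln^2L$ |

Cases B and C have summable variances and need no rescaling with $L$. In all cases we write $J^{\rm t}$ as an independent remainder plus a symmetric matrix $g$, which has zero diagonal and independent entries of variance $v$.

Thermal averages at $T=1/\beta$ are written $\langle\cdot\rangle$, and disorder averages $[\cdot]$. "Prob" refers to the joint law of disorder and replicas. We write $\langle f;A\rangle$ for $\langle f1_A\rangle$. Angles are integrated with normalized measure. A configuration is an $N\times2$ matrix $S$, and $\|\cdot\|_F$ is the Frobenius norm.

The spin and link overlaps of Ref. [5] are

$$
q=\max_{O\in O(2)}\frac1N\sum_x\mathbf S^1_x\cdot(\mathbf S^2_xO),\qquad q_l=\frac1{N_b}\sum_bX^1_bX^2_b ,
$$

where $b$ runs over nearest-neighbor bonds. We also use the link distance and the thermal variance,

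$$
D=\frac1{N_b}\sum_b(X^1_b-X^2_b)^2,\qquad \mathcal V=[\langle q_l^2\rangle-\langle q_l\rangle^2]\le{\rm Var}(q_l).
$$

For any two configurations,

$$
(X^1_{xy}-X^2_{xy})^2\le2|\mathbf S^1_x-\mathbf S^2_x|^2+2|\mathbf S^1_y-\mathbf S^2_y|^2. \tag{3}
$$

Applying this after the optimal $O(2)$ alignment gives

$$
D\le8(1-q). \tag{4}
$$

## III. Equilibrium Relations

Let $J$ be an independent Gaussian component, of variance $u$, of the coupling between $x$ and $y$. For a bounded function $f$ of $j$ replicas, integration by parts gives

$$
[J\langle f\rangle]=\beta u\,\Big[\Big\langle f\Big(\sum_{a=1}^jX^a_{xy}-jX^{j+1}_{xy}\Big)\Big\rangle\Big]. \tag{5}
$$

This also holds with the other couplings fixed. Taking $f=X_{xy}$ gives

$$
[J\langle X_{xy}\rangle]=\tfrac12\beta u\,[\langle(X^1_{xy}-X^2_{xy})^2\rangle]\ge0. \tag{6}
$$

In particular, using $J=J^{\rm nn}_b$ and averaging over all disorder except $g$,

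$$
[\langle D\rangle\mid g]\le2T. \tag{7}
$$

Let $M$ be a set of sites that depends measurably on replicas 1 and 2. Write $S_M$ and $g_M$ for the restrictions to $M$. Let $P$ be the orthogonal projector in $\mathbb R^M$ onto the span of the four columns of $S^1_M$ and $S^2_M$. The part of a third replica outside this span has squared norm

$$
r=\|(1-P)S^3_M\|_F^2 .
$$

**Lemma 1.** For every bounded function $W\ge0$ of replicas 1 and 2,

$$
[\langle Wr\rangle]=\frac{T}{2v}[\langle W\,{\rm tr}(g_MP)\rangle]\le\frac{2T}{v}[\langle W\|g_M\|\rangle], \tag{8}
$$

where $\|\cdot\|$ is the operator norm.

*Proof.* Extend $P$ by zero outside $M$. For any configuration,

$$
\sum_{x<y}P_{xy}X_{xy}=\tfrac12\big(\|PS_M\|_F^2-{\rm tr}\,P\big).
$$

Replicas 1 and 2 have $\|PS_M\|_F^2=|M|$, while replica 3 has $\|PS_M\|_F^2=|M|-r$. Hence

$$
\sum_{x<y}P_{xy}(X^1_{xy}+X^2_{xy}-2X^3_{xy})=r .
$$

Apply Eq. (5) with $J=g_{xy}$ and $f=WP_{xy}$, and sum over $x<y$. This gives the equality. The inequality holds because $P$ has rank at most four. ∎

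The right side of Eq. (8) is small when $M$ is sparse. Define

$$
\psi(m)=\sqrt{m\ln(e/m)},\qquad Z=\max_{M\ne\emptyset}\frac{\|g_M\|}{\sqrt s\,\psi(|M|/N)} .
$$

On $(0,1]$ the function $\psi$ increases to $1$, and $\psi(m)/m$ decreases. We put $\psi(0)=0$.

**Lemma 2.** $[(Z-12)_+]\le N^{-4}$. In particular $[Z]\le13$.

*Proof.* Fix $M$ with $k$ sites. The norm $\|g_M\|$ is at most twice the maximum of $|\xi^{\sf T}g_M\xi|$ over a $1/4$-net of at most $9^k$ unit vectors [11]. Each such form has variance at most $2v$. Therefore

$$
{\rm Prob}(\|g_M\|>t)\le2\cdot9^ke^{-t^2/16v}.
$$

Put $\ell_k=k\ln(eN/k)\ge\max(k,\ln N)$, so that $s\psi(k/N)^2=v\ell_k$. We have $\binom Nk\le e^{\ell_k}$ and $2\cdot9^k\le e^{3\ell_k}$. For $z\ge12$ a union bound gives

$$
{\rm Prob}(Z>z)\le\sum_{k=1}^Ne^{-(z^2/16-4)\ell_k}\le N^{5-z^2/16}.
$$

Integrating over $z$ proves the claim. ∎

For XY spins the self-overlap of the links is not constant, so fluctuations of $D$ do not immediately give fluctuations of $q_l$. The next lemma connects them. Conditioning on a replica in order to use the Brascamp–Lieb inequality is a known device; see Refs. [7,12].

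**Lemma 3.** $[\langle D^2\rangle]\le8\mathcal V+4T^2$.

*Proof.* Let $f_{12}=N_b^{-1}\sum_bX^1_b(X^1_b-X^2_b)$. Since $D=f_{12}+f_{21}$, we have $[\langle D^2\rangle]\le4[\langle f_{12}^2\rangle]$.

Condition on $S^1$ and $J^{\rm t}$. By Eq. (5), the conditional mean of $f_{12}$ is $T$ times the conditional mean of $N_b^{-1}\sum_bJ^{\rm nn}_bX^1_b$. Its mean square is therefore at most $T^2$.

The conditional density of $J^{\rm nn}$ is $e^{-U}$ with $\nabla^2U=1+\beta^2C$, where $C$ is the thermal covariance matrix of $(X_b)$. The Brascamp–Lieb inequality [13] bounds the variance of a function $h$ by the mean of $\nabla h\cdot(\nabla^2U)^{-1}\nabla h$.

Let $h$ be the thermal average of $f_{12}$ over replica 2. Then $\nabla h=-\beta CX^1/N_b$, and $\beta^2C^2(1+\beta^2C)^{-1}\le C$. So the conditional variance of $h$ is at most the conditional mean of $X^1\cdot CX^1/N_b^2$.

This last expression is the variance of $q_l$, and also of $f_{12}$, over replica 2 alone. Its full average is at most $\mathcal V$. Adding the variance over replica 2, the variance of $h$ and the squared mean gives $[\langle f_{12}^2\rangle]\le2\mathcal V+T^2$. ∎

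## IV. Two-Level Systems

Place $n=\lfloor L/9\rfloor^d$ disjoint translates of the box

$$
Q=\{0,\dots,8\}^2\times\{0,1\}
$$

in the lattice, using the first three coordinate directions. Divide the 162 sites of a box into nine clusters of 18 sites,

$$
C_j=\{(j,t,0):0\le t\le8\}\cup\{(t,j,1):0\le t\le8\}.
$$

Each cluster is connected by a tree, made of its two lines and the bond joining $(j,j,0)$ to $(j,j,1)$. For $i\ne j$, the bond $b_{ij}$ from $(i,j,0)$ to $(i,j,1)$ joins $C_i$ to $C_j$.

For $a=1,2$, let $U_a$ be the configuration with angle $2\pi aj/9$ throughout $C_j$. As $162\times2$ matrices,

$$
U_a^{\sf T}U_{a'}=81\,\delta_{aa'}\,\mathbb 1. \tag{9}
$$

A box has *type* $a$ if $\|S_Q-U_aO\|_F<1/10$ for some $O\in O(2)$. The two types exclude each other, and a box may have neither.

On the bond $b_{01}$, type 1 has $X>0.62$ and type 2 has $X<0.32$. Along the lattice loop that visits $C_0,C_1,\dots,C_8,C_0$ through the bonds $b_{j,j+1}$ (indices modulo 9), type $a$ has winding number $\pm a$.

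A box is *marked* if replica 1 has one type in it and replica 2 has the other. A mark is thus a change of vortex number that no global rotation or reflection removes. From now on $M$ is the union of the marked boxes, and $m=|M|/N$. Each mark contributes at least $0.09$ to $N_bD$. Together with Eq. (7), this gives

$$
m\le1800\,d\,D,\qquad[\langle m\rangle\mid g]\le C_1T,\qquad C_1=3600\,d. \tag{10}
$$

For $i=1,2$, let $n_i$ count the marked boxes in which replica 3 has the same type as replica $i$.

**Lemma 4.** $r\ge\min(n_1,n_2)$, and hence $|M|\,r\ge n_1n_2$.

*Proof.* For a marked box, let $Y_Q=(S^1_Q,S^2_Q)$. By Eq. (9), all four singular values of $Y_Q$ exceed $8$. Moreover,

$$
r=\min_\Gamma\sum_{Q\ \rm marked}\|S^3_Q-Y_Q\Gamma\|_F^2 ,
$$

where $\Gamma$ runs over $4\times2$ matrices.

If $Q$ is counted in $n_1$, then $S^3_Q$ is within $1/5$ of $S^1_QO$ for some $O\in O(2)$. Therefore

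$$
\|S^3_Q-Y_Q\Gamma\|_F\ge8\,\Big\|\Gamma-\binom O0\Big\|_F-\frac15 .
$$

A box counted in $n_2$ obeys the same bound with $\binom0{O'}$. These two matrices are at distance $2$. So for every $\Gamma$, two such boxes together contribute more than $1$. There are $\min(n_1,n_2)$ disjoint such pairs. Finally, $|M|\ge\max(n_1,n_2)$. ∎

We next show that nearest-neighbor couplings alone can make a box bistable.

**Lemma 5.** For every $B>0$ there are $\Lambda>0$ and couplings $J^*$ on the bonds of $Q$ such that

$$
\Phi_t=\sum_bJ^*_bX_b+tX_{b_{01}}
$$

is at least $B$ below its maximum on each of the following sets:

- the configurations of neither type, for every $|t|\le\Lambda$;
- the configurations not of type 1, for $t=\Lambda$;
- the configurations not of type 2, for $t=-\Lambda$.

*Proof.* Let $\Phi'$ be the sum of $X_b$ over the tree bonds. It is maximal exactly when every cluster is aligned. Let

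$$
\Phi''=\sum_{i\ne j}\Big(\cos\frac{2\pi(i-j)}9+\cos\frac{4\pi(i-j)}9\Big)X_{b_{ij}} .
$$

For aligned clusters, write their directions as unit complex numbers $z_j$. Up to a constant, $\Phi''=\frac12\sum_{k=\pm1,\pm2}|\hat z_k|^2$, where $\hat z$ is the discrete Fourier transform.

By Parseval's identity, this is maximal exactly when $z_j=p(e^{2\pi ij/9})$ for a Laurent polynomial $p$ containing only the powers $\pm1,\pm2$. On the unit circle, $|p|^2-1$ is then a trigonometric polynomial of degree at most four with nine zeros. It therefore vanishes identically. Its highest coefficient would be nonzero if $p$ had two or more terms, so $p$ is a monomial. The aligned maximizers are thus exactly $U_1O$ and $U_2O$.

Set $\Lambda=3(B+1)$ and $\Phi_0=K_1\Phi'+K_2\Phi''$, and write $\Phi_*=\Phi_0(U_1)=\Phi_0(U_2)$. The configurations of neither type form a compact set. Choose $K_2$ so that $\Phi_0\le\Phi_*-B-2\Lambda-1$ on the aligned configurations in this set. This condition does not involve $K_1$.

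As $K_1\to\infty$, the maximum of $\Phi_0-\Phi_*$ over a compact set tends to its maximum over the aligned configurations in that set. For large $K_1$ we therefore have

$$
\Phi_0\le\Phi_*+1\ \text{ everywhere},\qquad\Phi_0\le\Phi_*-B-2\Lambda\ \text{ on neither type}.
$$

The second bound proves the first assertion. For type 2, the first bound gives

$$
\Phi_\Lambda\le\Phi_*+1+0.32\Lambda\le\Phi_\Lambda(U_1)+1-0.44\Lambda\le\Phi_\Lambda(U_1)-B.
$$

Type 1 at $t=-\Lambda$ is compared with $U_2$ in the same way. ∎

Now fix two distinct boxes $Q,Q'$. Let $\mathbf y$ be the vector of couplings $J^{\rm nn}$ on bonds inside either box, and let $J^0$ denote all other disorder.

For a configuration $\omega$ on $Q\cup Q'$, let $e^{\beta F(\omega)}$ be the Boltzmann factor at $\mathbf y=0$, integrated over the exterior spins. We measure the influence of the surroundings by

$$
R=T\ln\int e^{\beta F(\omega)}d\omega-\min_\omega F(\omega)\ge0 .
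$$

This depends only on $J^0$ and $T$. A direct bound on the local field would not be uniform in $L$, because the couplings need not be absolutely summable.

**Lemma 6.** $[R]\le C_2$, where $C_2$ depends only on $d$.

*Proof.* Let $F_{\rm all}$ be $T$ times the logarithm of the full partition function. Let $F_{\rm ext}$ be the same quantity with all couplings touching $Q\cup Q'$ removed. Let $A$ be the sum of $|J^{\rm nn}|+|J^{\rm t}|$ over pairs within $Q\cup Q'$, so that $[A]$ is bounded.

The isolated exterior has zero magnetization at every site. Jensen's inequality therefore gives $F(\omega)\ge F_{\rm ext}-A$. Also $F_{\rm all}\ge T\ln\int e^{\beta F}-A$. Thus

$$
R\le F_{\rm all}-F_{\rm ext}+2A .
$$

By Jensen's inequality again, $F_{\rm all}-F_{\rm ext}$ is at most the sum of $(J^{\rm nn}+J^{\rm t})\langle X\rangle$ over the removed pairs. Each term has nonnegative mean by Eq. (6). By translation invariance, the mean of the sum is at most $2\cdot324\,[\max(-\mathcal H)]/N$.

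The total coupling variance at a site is at most $\bar v=2d+1$. By Eq. (3), the increments of $\mathcal H$ have variance no larger than those of $\sqrt{2\bar v}\sum_x\mathbf z_x\cdot\mathbf S_x$, with standard Gaussian $\mathbf z_x\in\mathbb R^2$. The Sudakov–Fernique inequality [11] then orders the expected maxima, and gives $[\max(-\mathcal H)]\le2\sqrt{\bar v}\,N$. ∎

Let $\mathcal J$ be the three-replica event that $Q$ is counted in $n_1$ and $Q'$ in $n_2$.

**Lemma 7.** For every $B_0>0$ there are $T_0,c_0,K>0$, depending only on $B_0$, with the following property. If $T\le T_0$ and $R\le B_0$, then

$$
\{\mathbf y:\ \|\mathbf y\|_1\le K,\ \langle1_{\mathcal J}\rangle\ge c_0\}
$$

has Gaussian measure at least $c_0T^2$.

*Proof.* Use Lemma 5 with $B=B_0+4$. Set the couplings on $b_{01}$ in the two boxes to $J^*_{b_{01}}+t$ and $J^*_{b_{01}}+t'$, with $|t|,|t'|\le\Lambda$. Fix the remaining components of $\mathbf y$ within total $\ell^1$ distance one of their values in $J^*$. This restriction has a fixed positive probability.

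Let $\Phi=\Phi_t+\Phi_{t'}$, with maximum $\Phi_{\max}$. The set where $\Phi\ge\Phi_{\max}-1$ has measure at least some $\mu>0$ depending only on $B$. The partition function is therefore at least

$$
\mu\,e^{\beta(\Phi_{\max}-2+\min F)}.
$$

The set where $\Phi\le\Phi_{\max}-B$ contributes at most $e^{\beta(\Phi_{\max}-B+1)}\int e^{\beta F}$. Its Gibbs probability is consequently at most

$$
\mu^{-1}e^{-\beta(B-3-R)}\le\mu^{-1}e^{-\beta}\le0.01
$$

for small $T_0\le1$.

Each box thus has a type with probability at least $0.99$. The probability that $Q$ has type 1 is at most $0.01$ on the side $t=-\Lambda$ and at least $0.99$ on the side $t=\Lambda$. The same holds for $Q'$ and $t'$. By the two-dimensional intermediate value theorem (Poincaré–Miranda), there is a point $(t,t')$ where these two probabilities are $1/2$ and $1/4$.

At this point, let $\pi_{aa'}$ be the probability of types $a,a'$ in $Q,Q'$. Then

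$$
\pi_{12}\ge0.24,\qquad\pi_{22}\ge0.23,\qquad\pi_{11}+\pi_{21}\ge0.24 .
$$

So three of the four sectors have weight at least $0.12$. They can be labeled $(a,a')$, $(a,\bar a')$ and $(\bar a,a')$, where a bar denotes the other type. Placing replicas 3, 1 and 2 in these sectors, respectively, realizes $\mathcal J$.

Changing $t$ and $t'$ by at most $T$ lowers each weight by at most a factor $e^4$. Hence $\langle1_{\mathcal J}\rangle\ge(0.12\,e^{-4})^3$ on a square of area $4T^2$. All these couplings lie in a fixed bounded set, on which the Gaussian density is bounded below. Integrating over the remaining components completes the proof. ∎

## V. Results

Lemmas 1 and 4, with $W=m\,1_{\{m\le m_0\}}$, give our basic inequality. For every $m_0\in(0,1]$,

$$
\frac{[\langle n_1n_2;\,m\le m_0\rangle]}{N^2}\le\frac{2T}{\sqrt s}\,[Z\langle m\psi(m);\,m\le m_0\rangle]. \tag{11}
$$

For $0<a<1$, Eq. (2) implies

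$$
\psi(a\delta)\le\kappa(a)\sqrt s,\qquad\kappa(a)=\sqrt{a\,(2+\ln(1/a))}. \tag{12}
$$

Note that $\kappa(a)\to0$ as $a\to0$. Using Eq. (10) and Lemma 2 in Eq. (11), we obtain

$$
N^{-2}[\langle n_1n_2;\,m\le a\delta\rangle]\le26\,C_1\,\kappa(a)\,T^2. \tag{13}
$$

Lemma 7 makes $[\langle n_1n_2\rangle]/N^2$ at least of order $T^2$. The two estimates are compatible only if marks occur in large numbers at once. We apply this first to the ground state.

**Theorem 1.** For every $p\in(0,1)$ there are $E<\infty$ and $a>0$, depending only on $p$ and $d$, with the following property. For every $L\ge18$ and every $w$ as in Sec. II, with probability at least $1-p$ there are two configurations, both within energy $E$ of the ground state, such that

$$
m>a\,\frac{s}{\ln(e/s)} .
$$

At least one of them has link distance $D\ge a\delta/(7200\,d)$ from any given ground state.

*Proof.* Choose $B_0$ so that each of the events $R>B_0$ and $\|\mathbf y\|_1>B_0$ has probability at most $p/4$. By Lemma 6 this can be done uniformly in $T$, $L$ and the pair of boxes. Take $K$ and $c_0$ from Lemma 7, and put $E=1+2(B_0+K)$.

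Let $\mathcal A$ be the event that all pairs of configurations within $E$ of the ground state have $m\le a\delta$. Suppose that ${\rm Prob}(\mathcal A)>p$, and fix two boxes.

With probability at least $3p/4$, the disorder $J^0$ is such that $\mathcal A$ holds for some $\mathbf y$ with $\|\mathbf y\|_1\le B_0$. Replace this $\mathbf y$ by any vector of $\ell^1$ norm at most $K$. Every energy changes by at most $B_0+K$. So all pairs within energy $1$ of the new ground state still have $m\le a\delta$.

For fixed $L$ and $J^0$, the Gibbs weight of configurations more than $1$ above the ground state tends to zero as $T\to0$. The convergence is uniform for $\|\mathbf y\|_1\le K$, since the Hamiltonians have a common Lipschitz constant.

For sufficiently small $T$, therefore, a set of $J^0$ of probability at least $p/4$ satisfies both

$$
R\le B_0\qquad\text{and}\qquad\sup_{\|\mathbf y\|_1\le K}\langle1_{\{m>a\delta\}}\rangle\le c_0/2 .
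$$

Apply Lemma 7 and sum over ordered pairs of boxes. This gives

$$
[\langle n_1n_2;\,m\le a\delta\rangle]\ge n(n-1)\,\frac{p\,c_0^2}{8}\,T^2 .
$$

Since $n\ge N/18^d$ and $n\ge2$, this contradicts Eq. (13) once $a$ is small in terms of $p$ and $d$. Hence ${\rm Prob}(\mathcal A)\le p$. The last assertion follows from Eq. (10) and the triangle inequality for $\sqrt D$. ∎

The energy $E$ depends neither on the size nor on the strength of the added couplings. In the three examples, the numbers of links and of vortex loops that change are at least of the following orders.

| Case | Number changed at bounded energy |
|---|---|
| A | $L^d$ |
| B | $L^{2d-\alpha}/\ln L$ |
| C | $L^d/(\ln^2L\,\ln\ln L)$ |

In case A, Eq. (4) shows that a finite fraction of the spins is also reoriented. In case C the excitations have $d_s=d$ up to logarithms.

The loss in case C can be made as slow as desired. On $\mathbb Z^d$, take $w=\sum_ka_ku_k$, where $u_k$ is the uniform distribution on $\{\|x\|_\infty\le2^k\}$, the $a_k$ are positive, and $\sum_ka_k\le\varepsilon^2$. Periodizing on the torus gives $s\ge2^{-d}\sum_{2^k\ge L}a_k$. This can tend to zero more slowly than any prescribed sequence.

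We now turn to positive temperature.

**Theorem 2.** There are $T_0,L_0,a,c>0$, depending only on $d$, such that for $T\le T_0$, $L\ge L_0$ and $s\ge1/N$,

$$
{\rm Prob}(m>a\delta)\ge c\,T\sqrt s, \tag{14}
$$

$$
{\rm Var}(q_l)\ge\mathcal V\ge c\,T\delta-\tfrac12T^2, \tag{15}
$$

$$
[\langle(1-q)^2\rangle]\le26\,T/\sqrt s. \tag{16}
$$

*Proof.* Use Lemma 7 with $B_0=2C_2$, so that $R\le B_0$ has probability at least $1/2$. Then $[\langle n_1n_2\rangle]\ge n(n-1)c_0^2T^2/2$. Equation (11) with $m_0=1$ yields

$$
[Z\langle m\psi(m)\rangle]\ge c_1T\sqrt s,
$$

with $c_1>0$ depending only on $d$. Pointwise,

$$
Zm\psi(m)\le\psi(a\delta)\,Zm+(Z-12)_+\,m+12\,m\psi(m)1_{\{m>a\delta\}} .
$$

By Eqs. (10) and (12) and Lemma 2, the first two terms have total mean at most $C_1T\,(13\kappa(a)\sqrt s+N^{-4})$. For small $a$ and large $L_0$ this is at most $c_1T\sqrt s/2$. Therefore

$$
[\langle m\psi(m);\,m>a\delta\rangle]\ge c_1T\sqrt s/24. \tag{17}
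$$

Since $m\psi(m)\le1$, this proves Eq. (14).

For $m>a\delta$ we have $m\psi(m)\le m^2\kappa(a)\sqrt s/(a\delta)$. So Eq. (17) also bounds $[\langle m^2\rangle]$ below by a constant times $T\delta$. Equation (10) and Lemma 3 now give Eq. (15).

For Eq. (16), let $G_i=S^i(S^i)^{\sf T}$. Summing Eq. (6) over the entries of $g$ gives

$$
[\langle\|G_1-G_2\|_F^2\rangle]=\frac{4T}v\Big[\Big\langle\sum_{x<y}g_{xy}X_{xy}\Big\rangle\Big]\le\frac{2TN}{v}[\|g\|]\le\frac{26\,TN^2}{\sqrt s}.
$$

With $\|\cdot\|_{\rm tr}$ the trace norm,

$$
Nq=\|(S^1)^{\sf T}S^2\|_{\rm tr}=\|G_1^{1/2}G_2^{1/2}\|_{\rm tr}\ge{\rm tr}\,G_1^{1/2}G_2^{1/2}.
$$

It follows that

$$
2N(1-q)\le\|G_1^{1/2}-G_2^{1/2}\|_F^2\le\|G_1-G_2\|_{\rm tr}\le2\|G_1-G_2\|_F .
$$

The middle step is the Powers–Størmer inequality for positive matrices [14]. The last step uses that the rank is at most four. This proves Eq. (16). ∎

**Corollary.** In case A, for every $0<\varepsilon^2\le1/2$ there are $\gamma,T_1,c',C'>0$ such that, for all $T\le T_1$ and all sufficiently large $L$,

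$$
c'T\le{\rm Prob}(q\le1-\gamma)\le C'T,\qquad{\rm Prob}(q\ge1-\gamma/2)\ge1-C'T,
$$

$$
{\rm Var}(q_l)\ge\mathcal V\ge c'T .
$$

The size threshold does not depend on $T$.

*Proof.* Here $s$ and $\delta$ are positive constants. Take $\gamma=a\delta/(14400\,d)$. Equations (4), (10) and (14) give the lower bound on the tail. Equation (16) and Markov's inequality give the other two probability bounds. Equation (15) gives the variance bound for $T\le c\delta$. ∎

Thus $P(q)$ has a peak near one and a tail whose weight does not vanish as $L$ grows. The bound on $\mathcal V$ shows that the link overlap fluctuates within individual samples. The corollary holds for any $w$ with $s$ bounded below.

In cases B and C, Eq. (15) gives $\liminf_{T\to0}\mathcal V/T\ge c\delta$. If $\mu_l$ is defined by the decay of this quantity with $L$, then $\mu_l\le\alpha-d$ in case B, and there is no power-law decay in case C.

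## VI. Conclusions

An arbitrarily weak infinite-range coupling gives the four-dimensional XY spin glass three properties in the thermodynamic limit: finite-energy excitations that fill space, a persistent tail in $P(q)$, and a nonzero link-overlap variance. With summable, slowly decaying variances, finite-energy excitations still fill space up to a factor that can vanish arbitrarily slowly. The excitations we find change vortex numbers on many small loops, so they are not gradual rotations. These statements answer, for the perturbed models, questions that the simulations of Ref. [5] left open.

The results have clear limits. They say nothing about $w=0$, and $T_1$ tends to zero with $\varepsilon$. We have not shown that the tail reaches $q=0$. For summable variances we have not obtained a positive fraction of changed links, or RSB at fixed temperature. In those two respects Ref. [8] goes further for Ising chains. Our constants are far too small to compare with simulations.

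A natural next step is a vector-spin version of the multiscale and overlap-locking estimates of Ref. [8]. Combined with Lemma 1, it might extend the corollary to the whole range $d<\alpha<2d$.
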